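\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\rmH}{\mathrm{H}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{Labelled simplices and the cohomology theories\\ of Moore and Segal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that Moore's measurable cohomology and Segal's cohomology agree for discrete modules over a locally compact second countable group. We label the edges of each simplex in the bar resolution by points of one zero-dimensional space lying over the group, and show that continuous functions of labelled simplices compute both theories. Austin's regularity theorems for measurable cocycles follow from the same construction.
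\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a locally compact second countable (l.c.s.c.) group. Moore~\cite{Moo76} defined cohomology groups $\rmH^\ast_\m(G,M)$ for Polish $G$-modules $M$ by using measurable cochains. Segal~\cite{Seg70} defined groups $\rmH^\ast_\Seg(G,M)$ for locally contractible modules by resolving them with spaces of continuous functions. Each theory is characterized by dimension-shifting within its own category. Countable discrete modules belong to both categories, but the two shifting procedures lead out of this common class in different directions. The following comparison is therefore not a formality.

\begin{thmA}
For every l.c.s.c.\ group $G$ and discrete $G$-module $A$ there are isomorphisms
\[\rmH^n_\m(G,A)\cong \rmH^n_\Seg(G,A),\qquad n\geq 0,\]
which are natural in $A$ and commute with connecting homomorphisms.
\end{thmA}

For finite-dimensional $G$ this goes back to Wigner~\cite{Wig73}; see also Wagemann and Wockel~\cite[Section IV]{WW15}. The general case is due to Austin and Moore~\cite{AM13}, whose proof uses the solution of Hilbert's fifth problem, continuity under inverse limits and Lyndon--Hochschild--Serre spectral sequences. A second proof, by Austin~\cite{Aus11}, is the closest to ours. He builds one complex for each theory, identifies their cohomology by Buchsbaum's criterion, and observes that they coincide on discrete modules. His cochains are functions on $G^{p+1}\times(0,1]^{p+1}$ whose discontinuities are controlled by hierarchies of continuously varying dissections of the interval. Most of his proof consists of developing those dissections and the associated function classes.

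We keep Austin's plan but use different complexes, for which none of that apparatus is needed. Fix a proper surjection $Z\to G$ with $Z$ zero-dimensional, and label each edge of a simplex $(g_0,\ldots,g_p)$ by a point of $Z$ above $g_i^{-1}g_j$. Our cochains are continuous functions of labelled simplices. For example, the `carry' cocycle that generates $\rmH^2_\m(\mathbb R/\mathbb Z,\mathbb Z)$ is discontinuous, but it is a continuous function of binary expansions of the three edges of a triangle.

Since $Z$ is zero-dimensional, these cochains lift through quotients of modules. Since labels sit only on edges, a labelled simplex can be joined to a new vertex by means of a single section $G\to Z$, and this operation is continuous in measure. These two facts identify the cohomology with Moore's. We have not found this identification in the literature, and it is the contribution of this paper.

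The link with Segal's theory adapts known ideas, which we prove in the form needed. It is an elementary case of proper cohomological descent~\cite[Section 5]{Del74}, combined with the use of step functions to carry partitions of unity, as in~\cite{Seg70,Aus11}. Computing sheaf cohomology from zero-dimensional covers is an idea of Dyckhoff~\cite{Dyc76}, and is basic to the condensed mathematics of Clausen and Scholze~\cite[Theorem 3.2]{Sch19}. In that setting Brink~\cite{Bri25} compares group cohomology with the cohomology of classifying spaces. We do not invoke any of these comparison results. From the two theories we use only their defining properties, recalled in Section~\ref{sec:prelim}.

The construction also recovers, in a few lines, the regularity results of~\cite[Theorems B and C]{Aus11}.

\begin{thmB}
Let $M$ be a Polish $G$-module. Each class in $\rmH^p_\m(G,M)$ contains a homogeneous cocycle $\sigma:G^{p+1}\to M$ that is continuous at every point of a dense conull $G_\delta$-set containing the diagonal. For discrete $M$, one can take $\sigma$ to be locally finite-valued, and locally constant on a dense conull open set containing the diagonal. If in addition $G$ is a closed algebraic subgroup of $\mathrm{GL}_r(\mathbb R)$, the level sets of $\sigma$ can be taken locally semi-algebraic.
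\end{thmB}

Section~\ref{sec:lab} defines the complexes, Section~\ref{sec:comp} proves Theorem A, and Section~\ref{sec:reg} deduces Theorem B.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Basic conventions}

Throughout, $G$ is l.c.s.c.\ with identity $e$, and `null' refers to Haar measure. Functions from a $G$-space to a $G$-module carry the action $(g\varphi)(x)=g\,\varphi(g^{-1}x)$, whose fixed points are the equivariant functions. We write $\C_\cts$ for continuous functions.

A space is \textbf{zero-dimensional} if it has a base of clopen sets. If it is also second countable, then every open cover is refined by a partition into clopen sets: take a countable clopen refinement and make it disjoint.

\subsection*{Segal cohomology}

\textbf{Segal's category} consists of the locally contractible $G$-modules in the category of Hausdorff k-spaces. A sequence $M'\into M\onto M''$ is short exact if $M'$ is the kernel, with the subspace topology, and the surjection has a continuous section near $0$, hence near every point. Products and mapping spaces are formed in k-spaces. This makes no difference to continuous maps out of locally compact spaces, such as our cochains.

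For a module $N$, let $EN$ be the group of left-continuous step functions $(0,1]\to N$. It is topologized as a quotient of $\bigsqcup_n\Delta_n\times N^{n+1}$, where the simplex $\Delta_n$ records the break-points $t_1\leq\cdots\leq t_n$. The truncation map
\begin{equation}\label{eq:trunc}
[0,1]\times EN\to EN,\qquad (t,a)\mapsto 1_{(0,t]}\,a,
\end{equation}
is continuous, since it replaces each $t_i$ by $\min(t_i,t)$ and appends the break-point $t$ and the value $0$. Put $E_GN:=\C_\cts(G,EN)$. The inclusion of the constants
\begin{equation}\label{eq:Seg-emb}
N\into E_GN
\end{equation}
begins a short exact sequence in Segal's category. Iterating gives a resolution of $N$, and $\rmH^\ast_\Seg(G,N)$ is the cohomology of its $G$-fixed points~\cite[Section 2 and Proposition A.1]{Seg70}.

\subsection*{Measurable cohomology}

A sequence of Polish $G$-modules and continuous homomorphisms is short exact if it is so algebraically. By the open mapping theorem its ends then have the subspace and quotient topologies. Let $\C(G^p,M)$ be the Polish module of measurable maps $G^p\to M$ modulo null sets, with convergence in measure on compact sets. Then $\rmH^\ast_\m(G,M)$ is the cohomology of $\C(G^{\bullet+1},M)^G$ under the alternating-sum differential~\cite{Moo76}. The counterpart of~\eqref{eq:Seg-emb} is the inclusion of the constants
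\begin{equation}\label{eq:m-emb}
\iota:M\into\C(G,M).
\end{equation}

\subsection*{Buchsbaum's criterion}

Consider the following properties of a sequence of additive functors $(\rmH^n)_{n\geq0}$ from one of these two categories to Abelian groups.
\begin{itemize}
\item[(i)] $\rmH^0(M)=M^G$, naturally in $M$.
\item[(ii)] Short exact sequences of modules give natural long exact sequences.
\item[(iii)] The embedding~\eqref{eq:Seg-emb}, respectively~\eqref{eq:m-emb}, induces zero on $\rmH^n$ for $n\geq1$.
\end{itemize}
Segal's and Moore's theories have these properties on their respective categories~\cite{Seg70,Moo76}. \textbf{Buchsbaum's criterion} is the usual uniqueness theorem proved by dimension-shifting. It states that for any two sequences satisfying (i)--(iii) on the same category, the identity in degree zero extends uniquely to natural maps commuting with connecting homomorphisms, and that these maps are isomorphisms. See~\cite{Buc60}, \cite[Theorem 2]{Moo76} and~\cite[Section 2]{Seg70}.

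\section{Labelled simplices}\label{sec:lab}

\subsection*{A zero-dimensional cover}

We first construct a substitute for binary expansions in $G$.

\begin{lem}\label{lem:Z}
There are a zero-dimensional l.c.s.c.\ space $Z$, a proper continuous surjection $\pi:Z\to G$, and a Borel section $\lambda:G\to Z$ of $\pi$ that is continuous at every point of a conull $G_\delta$-set $\Omega\ni e$.
\end{lem}

\begin{proof}
Fix a compatible metric on $G$. All but countably many of the spheres about any one point are null and miss $e$. Hence $G$ has a base of open balls $U_1,U_2,\ldots$ whose boundaries are null and miss $e$. Put
\[\lambda(g):=\big(g,(1_{U_n}(g))_n\big)\in G\times\{0,1\}^{\mathbb N},\qquad Z:=\overline{\lambda(G)},\]
and let $\pi$ be the first projection. It is proper because $\{0,1\}^{\mathbb N}$ is compact, and $\lambda$ is continuous at each point of $\Omega:=G\setminus\bigcup_n\partial U_n$.

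The clopen set $Z_n\subseteq Z$ on which the $n^{\mathrm{th}}$ digit is $1$ satisfies
\[\pi^{-1}(U_n)\subseteq Z_n\subseteq\pi^{-1}(\overline{U_n}).\]
So the preimage of any open subset of $G$ is a union of sets $Z_n$. The $Z_n$ and their complements therefore generate the topology of $Z$.
\end{proof}

\begin{dfn}
A \textbf{labelling} of $\bg=(g_0,\ldots,g_p)\in G^{p+1}$ is a family $\ell=(z_{ij})_{0\leq i<j\leq p}$ in $Z$ with $\pi(z_{ij})=g_i^{-1}g_j$. For $p\geq0$ and $q\geq-1$, let
\[X_{p,q}:=\{(\bg;\ell_0,\ldots,\ell_q):\ \bg\in G^{p+1}\text{ and each $\ell_k$ is a labelling of }\bg\},\]
topologized as a subspace of a product of copies of $G$ and $Z$. Let $Y_{p,q}\subseteq X_{p,q}$ be the subspace where $g_0=e$.
\end{dfn}

Thus $X_{p,-1}=G^{p+1}$ and $Y_{p,-1}=G^p$. Also $X_{0,q}=G$, since a single vertex has only the empty labelling. Forgetting the labels gives proper surjections $X_{p,q}\to G^{p+1}$ and $Y_{p,q}\to G^p$, both denoted by $\beta$.

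The group $G$ acts on $X_{p,q}$ by translating the vertices on the left and keeping the labels, so $X_{p,q}\cong G\times Y_{p,q}$. For $q\geq0$ the space $Y_{p,q}$ is zero-dimensional: it embeds in a finite power of $Z$, because $g_j=\pi(z_{0j})$ there.

\subsection*{Two double complexes}

Call a continuous equivariant map from an invariant open subset of $G^{p+1}$ to a module $M$ a \textbf{local cochain}.

\begin{dfn}
Let $K^{p,q}(M):=\C_\cts(X_{p,q},M)^G$. Let $S^{p,q}(M)$ be the group of maps that assign to each $\xi\in X_{p,q}$ a germ at $\beta(\xi)$ of a local cochain, in such a way that on some invariant neighbourhood of each $\xi$ all the germs come from a single local cochain.
\end{dfn}

Restriction to $g_0=e$ removes the equivariance and gives
\begin{equation}\label{eq:restr}
K^{p,q}(M)=\C_\cts(Y_{p,q},M),\qquad S^{p,q}(M)=\Gamma(Y_{p,q},\beta^{-1}\M),
\end{equation}
where $\M$ is the sheaf of continuous $M$-valued functions on $G^p$.

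Let $\partial_i$ delete the vertex $g_i$ together with all labels on its edges, and let $\partial'_k$ delete the labelling $\ell_k$. Functions and germs both pull back along these maps. So $K$ and $S$ carry commuting differentials
\[d:=\sum_i(-1)^i\partial_i^\ast,\qquad \delta:=\sum_k(-1)^k(\partial'_k)^\ast,\]
which raise $p$ and $q$ respectively. Form the total complexes over $p,q\geq0$, with differential $D:=d+(-1)^p\delta$, and denote their cohomology by $\rmH^\ast_K(M)$ and $\rmH^\ast_S(M)$. The row $q=-1$, which is the complex of ordinary continuous cochains, will serve only as an augmentation.

\section{Comparison of the theories}\label{sec:comp}

\begin{prop}\label{prop:S}
On Segal's category, $\rmH^\ast_S$ satisfies \textup{(i)--(iii)}. Hence it is isomorphic to $\rmH^\ast_\Seg(G,-)$.
\end{prop}

\begin{prop}\label{prop:K}
On Polish $G$-modules, $\rmH^\ast_K$ satisfies \textup{(i)--(iii)}. Hence it is isomorphic to $\rmH^\ast_\m(G,-)$.
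\end{prop}

\begin{proof}[Proof of Theorem A from Propositions~\ref{prop:S} and~\ref{prop:K}]
A germ of a continuous map into a discrete module $A$ is just an element of $A$. Thus $S(A)=K(A)$ as double complexes, naturally in $A$. Their cohomology groups and connecting homomorphisms are therefore the same.
\end{proof}

\begin{rmk}
A discrete module in Moore's category is countable. If his theory is extended to all discrete $A$ by using countably-valued measurable cochains, Theorem A still holds. Indeed, $G$-orbits in $A$ are countable, so both that complex and $K(A)$ are the directed unions of the corresponding complexes for countable submodules. Proposition~\ref{prop:S} needs no countability.
\end{rmk}

Property (i) holds for both complexes. An element of bidegree $(0,0)$ is a function $g\mapsto gm$ with $m\in M$. It is always killed by $\delta$, and it is killed by $d$ exactly when $m\in M^G$. It remains to check (ii) and (iii).

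\subsection*{The Segal theory}

\begin{lem}\label{lem:descent}
If $M=E_GN$, then for every $p\geq0$ the sequence
\[0\to S^{p,-1}(M)\stackrel{\delta}{\to}S^{p,0}(M)\stackrel{\delta}{\to}S^{p,1}(M)\stackrel{\delta}{\to}\cdots\]
is exact.
\end{lem}

\begin{proof}
We use the description~\eqref{eq:restr}. The first $\delta$ is injective because $\beta$ is onto. Let $q\geq0$ and let $f\in S^{p,q}(M)$ satisfy $\delta f=0$. We solve $\delta u=f$ locally over $G^p$ and then patch.

Fix $y\in G^p$ and let $F$ be its nonempty compact space of labellings. On the fibre over $y$, the section $f$ is a locally constant function from $F^{q+1}$ to the stalk $\M_y$. Choose $\ell\in F$ and put $u:=f(\ell,\cdot):F^q\to\M_y$. The equation $\delta f(\ell,\cdot)=0$ says that $\delta u=f$ on this fibre.

The function $u$ has finitely many level sets, and they are compact. Enclose them in disjoint open subsets of $Y_{p,q-1}$, and represent each value of $u$ by a function defined near $y$. This extends $u$ to a section of $\beta^{-1}\M$ on a neighbourhood of the fibre $F^q$. Two sections of a sheaf agree on an open set, so $\delta u=f$ on a neighbourhood of $F^{q+1}$. Since $\beta$ is proper, any neighbourhood of the fibre over $y$ contains $\beta^{-1}(V)$ for some open $V\ni y$. Thus $\delta u=f$ has a solution over such a $V$.

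Cover $G^p$ by open sets $V_1,V_2,\ldots$ with solutions $u_i$ over them, and choose a locally finite partition of unity $(\rho_i)$ with $\operatorname{supp}\rho_i\subseteq V_i$. Put $\tau_0:=0$ and $\tau_i:=\rho_1+\cdots+\rho_i$. For a local section $\varphi$ of $\M$, define
\[(\theta_i\varphi)(y)(x):=1_{(\tau_{i-1}(y),\,\tau_i(y)]}\;\varphi(y)(x)\in EN\qquad(x\in G).\]
This is continuous in $(y,x)$, being a difference of two truncations~\eqref{eq:trunc}. So $\theta_i$ is an endomorphism of the sheaf $\M$. It vanishes off $\operatorname{supp}\rho_i$, and $\sum_i\theta_i$ is the identity. It commutes with $\delta$, because deleting a labelling does not move the underlying point of $G^p$. Extend each $\theta_iu_i$ by zero. The locally finite sum $u:=\sum_i\theta_iu_i$ then satisfies $\delta u=\sum_i\theta_if=f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
(ii) Because of the local sections, a short exact sequence in Segal's category gives a short exact sequence of sheaves of continuous functions on $G^p$. Applying $\beta^{-1}$ preserves exactness. For $q\geq0$, so does taking sections over $Y_{p,q}$, since local lifts can be assembled along a clopen partition. We obtain a short exact sequence of total complexes, and hence a long exact sequence.

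(iii) Let $M=E_GN$. By Lemma~\ref{lem:descent} the augmented columns of $S(M)$ are exact, so $\rmH^\ast_S(M)$ is the cohomology of the row $S^{\bullet,-1}(M)=\C_\cts(G^{\bullet+1},M)^G$. A cocycle $\varphi$ of degree $n\geq1$ in this row equals $d\psi$ for the continuous equivariant cochain
\[\psi(g_0,\ldots,g_{n-1})(x):=\varphi(x,g_0,\ldots,g_{n-1})(x).\]
Hence $\rmH^n_S(E_GN)=0$ for $n\geq1$.
\end{proof}

\subsection*{The measurable theory}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
(ii) By~\eqref{eq:restr}, it suffices to lift a continuous map $f:Y_{p,q}\to M''$, $q\geq0$, through a quotient $M\onto M''$ of Polish modules. This is a case of Michael's zero-dimensional selection theorem~\cite{Mic56}, and has the following direct proof. Give $M$ a complete translation-invariant metric and $M''$ the quotient metric, and write $\|\cdot\|$ for the distance to $0$. Using clopen partitions, choose locally constant maps $f_n$, $n\geq1$, with $\|f-f_n\|<2^{-n}$ everywhere. Lifting one value at a time, choose locally constant lifts $u_0$ of $f_1$ and $u_n$ of $f_{n+1}-f_n$, with $\|u_n\|<2^{1-n}$ for $n\geq1$. Then $\sum_nu_n$ converges uniformly to a continuous lift of $f$.

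(iii) For $x\in G$ and $\xi=(\bg;\ell_0,\ldots,\ell_q)\in X_{p,q}$, define the cone $x\ast\xi\in X_{p+1,q}$ as follows. Its vertices are $(x,g_0,\ldots,g_p)$, and each $\ell_k$ is extended by giving the edge from $x$ to $g_i$ the label $\lambda(x^{-1}g_i)$. Define
\[h:K^{p+1,q}(M)\to K^{p,q}\big(\C(G,M)\big),\qquad (hf)(\xi)(x):=f(x\ast\xi).\]
We check that $hf$ lies in the stated group. It is Borel in $x$, and it is equivariant because $gx\ast g\xi=g(x\ast\xi)$. If $\xi_j\to\xi$, then $x\ast\xi_j\to x\ast\xi$ whenever $x^{-1}g_i\in\Omega$ for every vertex $g_i$ of $\xi$. This holds for almost every $x$. So $(hf)(\xi_j)\to(hf)(\xi)$ almost everywhere, hence in $\C(G,M)$, and $hf$ is continuous.

Coning commutes with deleting a labelling. Moreover $\partial_0(x\ast\xi)=\xi$, and $\partial_{i+1}(x\ast\xi)=x\ast\partial_i\xi$ when $p\geq1$. Therefore, on $K^{p,q}(M)$ with $p\geq1$, we have $h\delta=\delta h$ and $dh+hd=\iota$, and so
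\begin{equation}\label{eq:htpy}
Dh+hD=\iota.
\end{equation}

Now let $f=(f_{p,q})_{p+q=n}$ be a $D$-cocycle with $n\geq1$. Then $\delta f_{0,n}=0$. The column $K^{0,\bullet}(M)$ is
\[M\stackrel{0}{\to}M\stackrel{1}{\to}M\stackrel{0}{\to}M\stackrel{1}{\to}\cdots,\]
which is exact in positive degrees. After subtracting a $D$-coboundary we may thus assume that $f_{0,n}=0$. Then~\eqref{eq:htpy} gives $\iota f=D(hf)$, as required.
\end{proof}

This completes the proof of Theorem A.

\begin{rmk}
For any locally contractible Polish module $M$, evaluating germs gives a map $S(M)\to K(M)$, and so a natural comparison map $\rmH^\ast_\Seg(G,M)\to\rmH^\ast_\m(G,M)$.
\end{rmk}

\section{Regularity of cocycles}\label{sec:reg}

\begin{proof}[Proof of Theorem B]
Let $\Lambda:G^{p+1}\to X_{p,0}$ give each simplex the labelling $(\lambda(g_i^{-1}g_j))_{i<j}$. This map is Borel and equivariant, and commutes with deleting vertices. Sending a total cochain $f$ of degree $p$ to $f_{p,0}\circ\Lambda$ is therefore a natural chain map from the total complex of $K(M)$ to Moore's complex. It is the identity on $\rmH^0$, so by the uniqueness in Buchsbaum's criterion it induces the isomorphism of Proposition~\ref{prop:K}. Every class in $\rmH^p_\m(G,M)$ thus has a representative
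\[\sigma=f\circ\Lambda\qquad\text{with }f:X_{p,0}\to M\text{ continuous}.\]

This $\sigma$ is continuous at each point of $\{\bg:\ g_i^{-1}g_j\in\Omega\ \text{for all}\ i<j\}$. That set is a $G_\delta$, contains the diagonal, and is conull, hence dense. If $M$ is discrete, then $\sigma$ is constant near each of those points, and it takes finitely many values on each compact set because $\beta$ is proper.

Finally, let $M$ be discrete and $G$ algebraic, and use Euclidean balls of matrices as the sets $U_n$ in Lemma~\ref{lem:Z}. On a compact fibre $\beta^{-1}(\bg)$, the map $f$ agrees with a function of finitely many digits of the labels. By properness this agreement persists over a neighbourhood of $\bg$. On that neighbourhood $\sigma$ is a function of finitely many of the indicators $1_{U_n}(g_i^{-1}g_j)$, so its level sets are locally semi-algebraic.
\end{proof}

\end{document}
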